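\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\rf}{ref}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
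\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\title{The Generic Cohomology of Stable Sheaves on K3 Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give an algorithm that computes the cohomology of the general stable sheaf with any Mukai vector on any complex projective K3 surface. It uses only the Mukai lattice, and on a fixed polarized surface its running time is polynomial in the entries of the Mukai vector. This extends Liu's algorithm for spherical bundles and replaces its computations with ideals by a piecewise linear recursion. For a very general Bridgeland stable object, we also compute the Harder-Narasimhan type at any other stability condition and the Ext groups from any stable spherical object.
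\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

The Brill-Noether theory of a moduli space begins with the cohomology of its general member. A general line bundle on a curve has at most one non-zero cohomology group. For sheaves on surfaces this property is called weak Brill-Noether, and it is well understood on the plane and on Hirzebruch surfaces \cite{GH98, CH20}. On K3 surfaces it can fail. For Picard rank one, Coskun, Nuer and Yoshioka \cite{CNY23} proved that there are finitely many exceptions in each rank $r\geq 2$, and they listed the exceptions of rank at most $20$ with their cohomology. For arbitrary Picard rank, Liu \cite[Theorem 1.1]{Liu22} gave an algorithm for the cohomology of a stable spherical bundle, which is the case where the moduli space is a point. He suggested that it should extend to all Mukai vectors.

In this paper we carry out this extension, and we also make the algorithm numerical. To cross a wall, the general procedure of \cite{Liu22} finds the ideals of certain varieties of Kronecker modules by primary decomposition and elimination. We replace this step by a recursion on integers whose only non-linear operation is taking a maximum.

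\subsection{Main Theorem}

Let $(X,H)$ be a polarized K3 surface over $\mathbb{C}$, and let $M_H(v)$ be the moduli space of $H$-Gieseker stable sheaves with Mukai vector $v$. We assume only that it is non-empty. Thus $H$ need not be generic, and the rank, degree, square and divisibility of $v$ are arbitrary.

\begin{theorem}\label{main}
Algorithm \ref{cohomology} computes $h^0(E)$, $h^1(E)$ and $h^2(E)$ for a general $E\in M_H(v)$, using only $v$, the lattice $\Pic(X)$ and the class $H$. For fixed $(X,H)$, it can be run in time polynomial in the entries of $v$.
\end{theorem}

If $H$ is generic, a general semistable sheaf is stable or is a direct sum of general stable sheaves with the same primitive Mukai vector (see \cite{KLS06}). So these moduli spaces are covered too. The form of the input gives the following corollary.

\begin{corollary}
Weak Brill-Noether for $M_H(v)$ can be decided from $(\Pic(X),H,v)$. An isometry $\Pic(X)\cong\Pic(X')$ that matches two polarizations preserves the generic cohomology of all moduli spaces of stable sheaves.
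\end{corollary}

Theorem \ref{main} is a special case of a result on complexes. Let $\Stab^\dagger(X)$ be Bridgeland's component of the space of stability conditions. To give a pair $\sigma,\tau\in \Stab^\dagger(X)$ as input means to give the central charges along a path that joins them.

\begin{theorem}\label{complexes}
Let $\sigma,\tau\in\Stab^\dagger(X)$, and let $E$ be a very general $\sigma$-stable object with given Mukai vector and phase.
\begin{enumerate}
\item Algorithm \ref{global} computes the Mukai vectors and phases of the $\tau$-Harder-Narasimhan factors of $E$.
\item If $A$ is a $\tau$-stable spherical object with given Mukai vector and phase, then Algorithm \ref{cohomology} computes $\ext^i(A,E)$ for all $i\in \ZZ$.
\end{enumerate}
\end{theorem}

Both theorems rest on one formula, which we state here in the rigid case.

\begin{theorem}[Theorem \ref{formula}, Cutting formula]\label{formula intro}
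Suppose the Mukai vectors of the semistable objects of some phase lie in a lattice of rank two. Let $E$ be a rigid semistable object of this phase. Let $0=E_0\subset\dots\subset E_N=E$ be a filtration with $E_k/E_{k-1}=P_k^{\oplus n_k}$, where $P_k$ is stable of the same phase and $\Hom(P_k,E/E_k)=0$. Then for every stable spherical object $P$ of this phase,
\[
\hom(E,P)=\max\big(\{0\}\cup\{n_k+\chi(P,E/E_k): P_k\cong P\}\big).
\]
\end{theorem}

We do not treat Ext groups between two non-rigid objects. Also, our time bound is polynomial in the entries of $v$, not in their number of digits.

\subsection{Idea of the Algorithm}

The plan is that of \cite{Liu22}, which builds on the Brill-Noether wall of \cite{Fey20} and on \cite{CNY23}. We follow the Harder-Narasimhan filtration of $E$ along a path of stability conditions until a shift of $\cO_X$ appears as an extreme factor. This is the global reduction (Section \ref{section global}). Each wall on the path poses a problem in a rank two lattice, the local reduction.

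For a spherical bundle, Mukai's Lemma shows that all objects that occur are rigid. We need a replacement for rigidity. Derivations of $\cO_X$ that are not $\CC$-linear produce first order deformations of every object, and we call an object \emph{generic} if all of its first order deformations arise in this way. A very general stable object is generic, and the property passes to Harder-Narasimhan factors and spherical twists (Section \ref{section generic}). This is an infinitesimal version, in the spirit of \cite{Mum68}, of the way Shen, Yin and Zhao \cite{SYZ20} combine Mukai's Lemma with O'Grady's filtration \cite{OG13}.

On a wall, we record a generic object by a \emph{word} in at most three letters. The word lists the layers of a filtration as in Theorem \ref{formula intro}; such filtrations are called exhaustive in \cite{Liu22}. Removing an extreme factor and applying a spherical twist are explicit operations on words. They reduce every generic object to one of two minimal kinds (Section \ref{section wall}), as they do for stable objects in \cite{BM14a}. This translates the Harder-Narasimhan type on one side of the wall into a word, and the word into the type on the other side (Section \ref{section local}).

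The operations on words are borrowed from the theory of crystals. For modules over preprojective algebras, the cutting formula corresponds to the tensor product rule in the work of Kashiwara and Saito \cite{KS97}, and the twist corresponds to Saito's reflection \cite{Sai94, BK12}. Their relation to Harder-Narasimhan filtrations is developed in \cite{BKT14}, and the combinatorial analogue of the local problem for $\widehat{\mathfrak{sl}}_2$ is solved in \cite{BDKT13}. We prove what we need directly on the K3 surface.

\section{Preliminaries}

In this section we fix notation, state the results that we quote, and introduce generic objects.

\subsection{Lattices and the Mukai Pairing}

Let $\Lambda=\ZZ\oplus\Pic(X)\oplus\ZZ$, with the pairing
\[
\pr{(r,D,a)}{(r',D',a')}=D\cdot D'-ra'-r'a.
\]
We fix a Euclidean norm on $\Lambda_\RR$ with $\|u\|\geq1$ for $0\neq u\in\Lambda$. A \emph{root} is a vector of $\Lambda$ of square $-2$. The Mukai vector $v(E)=\mathrm{ch}(E)\sqrt{\mathrm{td}(X)}$ satisfies $\chi(E,F)=-\pr{v(E)}{v(F)}$. If $E,F$ lie in the heart of a bounded t-structure, Serre duality gives
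\begin{equation}\label{RR}
\ext^1(E,F)=\pr{v(E)}{v(F)}+\hom(E,F)+\hom(F,E).
\end{equation}
An object is \emph{rigid} if $\Ext^1(E,E)=0$. We write $E^n$ for $E^{\oplus n}$.

\begin{lemma}[{\cite[Lemma 2.5]{BB17}}, Mukai's Lemma]\label{Mukai}
If $F\to E\to G$ is an exact triangle in $\mathcal{D}^b(X)$ with $\Hom(F,G)=0$, then $\ext^1(E,E)\geq\ext^1(F,F)+\ext^1(G,G)$.
\end{lemma}

A spherical object $P$ with Mukai vector $p$ defines an autoequivalence $\Phi_P$ \cite{ST01}, with triangles
\[
\RHom(P,E)\otimes P\to E\to\Phi_PE,\qquad \Phi_P^{-1}E\to E\to\RHom(E,P)^*\otimes P.
\]
We have $\Phi_PP=P[-1]$, and $\Phi_P$ acts on $\Lambda$ by the reflection $\rf_p(u)=u+\pr{p}{u}p$.

\subsection{Bridgeland Stability Conditions}

We write a stability condition as $\sigma=(Z,\cP)$, where $\cP(\phi)$ is the category of semistable objects of phase $\phi$. It is abelian of finite length, and its simple objects are the stable ones. The \emph{type} of an object $E$ is the list of Mukai vectors $v_j$ and phases of its Harder-Narasimhan factors, in order of decreasing phase. The mass $m(E)=\sum|Z(v_j)|$ and the largest and smallest phases of $E$ depend continuously on $\sigma$ \cite[Proposition 8.1]{Bri07}.

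Consider the maps $Z\in\Hom(\Lambda,\CC)$ whose kernel in $\Lambda_\RR$ is negative definite and contains no root. By \cite[Theorem 1.1]{Bri08}, $\Stab^\dagger(X)$ is a covering space of a connected component $\Omega$ of this set. Since stability is an open condition, we take the central charges in our input to have algebraic coordinates.

Let $K$ be a finite union of compact polytopes, with algebraic vertices, consisting of maps with negative definite kernel. For $N\gg0$ we have $\|u\|^2\leq N^2|Z(u)|^2-Nu^2$ for all $u\in\Lambda_\RR$ and $Z\in K$, and this semialgebraic condition can be tested for each $N$. So the vectors $u\in\Lambda$ with $u^2\geq-2$ and $\min_K|Z(u)|$ below a given bound form a finite set that can be listed. If $K\subset\Omega$, we obtain a computable constant $c$ with
\begin{equation}\label{support}
\|u\|\leq c\,|Z(u)|\qquad\text{for all } Z\in K \text{ and } u\in\Lambda \text{ with } u^2\geq-2.
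\end{equation}
Summing over stable factors, the same bound holds for Mukai vectors of semistable objects.

\begin{theorem}[{\cite[Theorem 6.8]{BM14b}, \cite[Theorem 5.7]{BM14a}}]\label{BM}
Let $\sigma=(Z,\cP)\in\Stab^\dagger(X)$.
\begin{enumerate}
\item Every root is the Mukai vector of a $\sigma$-semistable object.
\item Suppose $v^2>0$, and there is $w\in\Lambda$ with $w^2=0$, $\pr vw=1$ and $Z(w)\in\RR Z(v)$. Then no $\sigma$-stable object has Mukai vector $v$.
\end{enumerate}
\end{theorem}

For $y>1$ let $\sigma(y)$ be the stability condition with central charge $(r,D,a)\mapsto ry-a+iH\cdot D$, whose heart is the tilt of $\mathrm{Coh}(X)$ at $H$-slope $0$. Up to rescaling the imaginary part, it is the one constructed in \cite[Section 6]{Bri08} for $\beta=0$, $\omega=tH$ and $y=t^2H^2/2$. We need an effective form of the large volume limit.

\begin{lemma}\label{large volume}
Let $E$ be an $H$-Gieseker stable sheaf with $v(E)=(r,D,a)$ and $d=H\cdot D>0$. Then $E$ is $\sigma(y)$-stable for $y>d^2(d^2+|a|+1)$.
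\end{lemma}

\begin{proof}
Let $F\subsetneq E$ be a $\sigma(y)$-stable subobject in the heart, with invariants $r',d',a'$. It is a sheaf, and the kernel $K$ of the map of sheaves $F\to E$ is torsion free of degree $\leq0$. As $E$ is pure, $0<d'\leq d$. We have to show $(a'-r'y)/d'<(a-ry)/d$.

If $r'/d'>r/d$, then $r'\geq1$ and $r'/d'-r/d\geq 1/d^2$. The Hodge Index Theorem and $v(F)^2\geq-2$ give $a'\leq d^2+1$, and the inequality follows. If $r'/d'\leq r/d$, slope semistability applied to $F/K\subset E$ gives $K=0$ and $r'/d'=r/d$. Then $a'/d'<a/d$ by Gieseker stability.
\end{proof}

\subsection{Generic Objects}\label{section generic}

Let $\mathfrak d$ be the complex vector space of $\mathbb{Q}$-linear derivations of $\cO_X$. For $\partial\in\mathfrak d$ and a coherent sheaf $F$, let $J_\partial F$ be $F\oplus F$ with the module structure $f\cdot(x,y)=(fx+\partial(f)y,fy)$. The extension $0\to F\to J_\partial F\to F\to0$ is functorial. So it defines a class $\kappa_E(\partial)\in\Ext^1(E,E)$ for every $E\in\mathcal D^b(X)$, linear in $\partial$. This is the contraction of $\partial$ with the Atiyah class over $\mathbb Q$. Define a bilinear form on $\mathfrak d$ by
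\[
\omega_E(\partial,\partial')=\mathrm{tr}\big(\kappa_E(\partial)\circ\kappa_E(\partial')\big)\in H^2(\cO_X)\cong\CC.
\]
The trace pairing on $\Ext^1(E,E)$ is perfect. Hence $\operatorname{rank}\omega_E\leq\ext^1(E,E)$, with equality exactly when $\kappa_E$ is surjective.

\begin{definition}
An object $E$ is \emph{generic} if $\operatorname{rank}\omega_E=\ext^1(E,E)$.
\end{definition}

Rigid objects are generic. The next lemma provides the other examples that we need.

\begin{lemma}\label{very general}
A very general Gieseker stable sheaf or Bridgeland stable object with a given Mukai vector is generic.
\end{lemma}

\begin{proof}
These objects form a smooth algebraic space with tangent spaces $\Ext^1(E,E)$, which has a universal family \'etale locally \cite{Muk84, Tod08, Ina11}. So let $\mathcal E$ be a family over a smooth irreducible variety $U$ with surjective Kodaira-Spencer maps. Choose a finitely generated field $k\subset\CC$ over which $X$, $U$ and $\mathcal E$ are defined. A very general $x\in U(\CC)$ lies over the generic point of $U_k$, so it gives an embedding $k(U_k)\subset\CC$.

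A tangent vector at $x$ is a $k$-derivation $k(U_k)\to\CC$. It extends to a $k$-derivation $\partial$ of $\CC$, which acts on $\cO_X=\cO_{X_k}\otimes_k\CC$. The deformation of $E=\mathcal E_x$ along this tangent vector is the base change of $E$ by $\CC\to\CC[\epsilon]/(\epsilon^2)$, $z\mapsto z+\epsilon\partial z$. As a complex of $\cO_X$-modules, this is $J_{-\partial}E$. Thus every Kodaira-Spencer class lies in the image of $\kappa_E$.
\end{proof}

\begin{lemma}\label{generic}
Let $E$ be a generic object.
\begin{enumerate}
\item If $[E]=\sum n_j[F_j]$ in the Grothendieck group $K(X)$, with $n_j\in\ZZ$, then $\ext^1(E,E)\leq\sum\ext^1(F_j,F_j)$.
\item If $F\to E\to G$ is a triangle with $\Hom(F,G)=0$, then $F$ and $G$ are generic.
\item If $E=F\oplus G$, then $F$ and $G$ are generic and $\Ext^1(F,G)=0$.
\item If $P$ is spherical, then $\Phi_PE$ and $\Phi_P^{-1}E$ are generic.
\end{enumerate}
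\end{lemma}

\begin{proof}
We first show that $\omega_E=\omega_F+\omega_G$ for any triangle $F\to E\to G$. Represent the triangle by a termwise split exact sequence of bounded complexes of vector bundles. On each member of an affine cover, split the extensions $J_\partial$ of the terms of $F$ and $G$, and use the direct sum splittings for $E$. The resulting \v Cech cocycle for $\kappa_E(\partial)$ is block triangular, and its diagonal blocks represent $\kappa_F(\partial)$ and $\kappa_G(\partial)$. The trace of a product of two such cocycles is the sum of the traces of the products of the diagonal blocks.

So $E\mapsto\omega_E$ is a homomorphism on $K(X)$, and (1) follows because rank is subadditive. In (2) and (3) we have
\[
\ext^1(E,E)\leq\operatorname{rank}\omega_F+\operatorname{rank}\omega_G\leq\ext^1(F,F)+\ext^1(G,G)\leq\ext^1(E,E),
\]
where the last step uses Lemma \ref{Mukai} in case (2). Equality throughout gives the claims. For (4), a twist preserves $\ext^1(E,E)$ and changes $[E]$ by a multiple of $[P]$, and $\omega_P=0$.
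\end{proof}

By (2), all truncations and factors of a Harder-Narasimhan filtration of a generic object are generic.

\section{Global Reduction}\label{section global}

In this section we prove Theorem \ref{complexes}, assuming the local reduction. The latter is proved in Sections \ref{section wall} and \ref{section local}, which do not depend on this section.

\subsection{Separating Walls}

Some vectors of $\Lambda$ are \emph{aligned} at $Z$ if $Z$ maps them into one real line through the origin. A polygonal path $Z_t$, $0\leq t\leq1$, in $\Omega$ is \emph{general} if no three independent vectors are aligned at a time $0<t<1$, and no two independent vectors are aligned along a whole edge.

\begin{lemma}\label{general path}
A polygonal path in $\Omega$ with algebraic vertices can be made general by an explicit, arbitrarily small perturbation that fixes its endpoints.
\end{lemma}

\begin{proof}
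Subdivide so that there is an interior vertex. Let $k$ be the field generated by the real coordinates of the endpoints. Choose $\xi_0,\xi_1\in\Hom(\Lambda,\CC)$ whose real coordinates jointly satisfy no non-zero polynomial of degree $\leq6$ over $k$. For instance, take $\theta,\theta^7,\theta^{49},\dots$ for a real algebraic $\theta$ of large degree. Move the $j$-th interior vertex to $Y_j+\epsilon\xi_{j\bmod2}$, where $Y_j$ is a nearby rational point and $\epsilon>0$ is small and rational.

Alignment of two independent vectors is a non-trivial quadratic condition, so it fails at every interior vertex. Three independent vectors are aligned when the real $2\times3$ matrix of their charges lies on the cone over the Segre threefold in $\mathbb P^5$, which has codimension $2$ and degree $3$. If an edge joining two interior vertices meets this cone, the Chow form, of degree $6$, vanishes on them. If the first or last edge meets it away from the endpoint of the path, the other vertex lies on the join of the threefold with that endpoint. This join is contained in a hypersurface of degree $\leq3$ over $k$. Both cases are excluded by the choice of $\xi_0,\xi_1$.
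\end{proof}

\subsection{Finiteness of Harder-Narasimhan Walls}

Let $\sigma_t=(Z_t,\cP_t)$ lift a general path, let $c$ satisfy \eqref{support} along it, and let $E$ be any object. By continuity there is a number $R$ with $c\,m_t(E)\leq R$ for all $t$. All Harder-Narasimhan factors of $E$ along the path then have Mukai vectors of norm $\leq R$. Call $t\in(0,1)$ \emph{critical} if two independent vectors of norm $\leq R$ are aligned at $Z_t$. The critical times are roots of finitely many non-zero polynomials of degree $\leq 2$.

\begin{proposition}\label{finite}
\begin{enumerate}
\item For $t$ near $t_0$, the $\sigma_t$-filtration of $E$ refines the $\sigma_{t_0}$-filtration. Each factor $B\in\cP_{t_0}(\phi)$ is replaced by its Harder-Narasimhan filtration in the abelian category $\cP_{t_0}(\phi)$ with respect to $\arg Z_t$.
\item The filtration is constant on every interval in $(0,1)$ without critical times.
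\item If $|\dot Z_t(u)|\leq f(t)|Z_t(u)|$ whenever $u^2\geq-2$, then $m_t(E)\leq m_0(E)\exp\int_0^tf$. In particular we may take $R=c\,m_0(E)e^{c\lambda}$, where $\lambda$ is the length of the path in the operator norm.
\end{enumerate}
\end{proposition}

\begin{proof}
The $\sigma_t$-factors of $B$ have bounded mass, so their Mukai vectors lie in a finite set. Their phases tend to $\phi$ as $t\to t_0$. So for $t$ near $t_0$, their charges under $Z_{t_0}$ lie on $\RR_{>0}e^{i\pi\phi}$. They filter $B$ in the heart $\cP_{t_0}(\phi-\frac12,\phi+\frac12]$, and $B$ is $\sigma_{t_0}$-semistable, so they lie in $\cP_{t_0}(\phi)$. This proves (1).

If $t_0$ is not critical, these factors of $B$ have proportional Mukai vectors, so there is only one. This proves (2). Summing over stable factors gives $|\dot m_t|\leq f(t)m_t$ for all but finitely many $t$, which proves (3).
\end{proof}

\subsection{Global Reduction}

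\begin{algorithm}[Global reduction]\label{global}
Let $E$ be a generic $\sigma$-stable object. The input is its Mukai vector and phase, and a polygonal path in $\Omega$ that lifts to a path from $\sigma$ to $\tau$.
\begin{enumerate}
\item Make the path general, compute $R$, and list the critical times in increasing order. Start with the type $(v(E))$.
\item At the next critical time $t_0$, group the entries of the current type by their phase $\phi$ at $t_0$. For each group compute $\cH=\{u\in\Lambda:Z_{t_0}(u)\in\RR e^{i\pi\phi}\}$.
\item Suppose $\cH$ has rank two and $\arg Z_t$ orders its rays in opposite ways before and after $t_0$. Then replace the group by the output of the local reduction (Algorithm \ref{local}). Leave the other groups unchanged.
\item Repeat (2) and (3) for all critical times. At $t=1$, add up entries of equal phase. The result is the $\tau$-type of $E$.
\end{enumerate}
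\end{algorithm}

\begin{proof}[Proof of Theorem \ref{complexes}(1)]
By Lemma \ref{very general}, $E$ is generic. It stays stable for small $t$. Suppose that just before $t_0$ the type is correct and has at most one entry of non-negative square. By Proposition \ref{finite}, the groups correspond to the $\sigma_{t_0}$-factors $B$ of $E$, and only the groups in step (3) can change. Each $B$ is generic by Lemma \ref{generic}. By Theorem \ref{local theorem}, the local reduction gives its new type and preserves the number of entries of non-negative square. This completes the induction. The last step is Proposition \ref{finite}(1) at $t_0=1$.
\end{proof}

\subsection{From Filtrations to Cohomology}\label{section cohomology}

Let $A$ be a $\tau$-stable spherical object with Mukai vector $\alpha$. We construct a second stability condition $\tau'$ by turning the charge of $A$ through an angle $\pi$.

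After rotating and rescaling all stability conditions on the path, we may assume that $A$ has phase $1$ and $Z_\tau(\alpha)=-1$. Next we move $\im Z_\tau$ along a short segment of forms vanishing on $\alpha$, so that
\begin{equation}\label{irrational}
\{u\in\Lambda:\im Z_\tau(u)=0\}=\ZZ\alpha.
\end{equation}
The object $A$ stays stable if, after the initial point, no vector with $u^2\geq-2$ has charge in the interval $(-1,0)$. This is a finite check, and it holds if the segment is short enough.

For $z\in\CC$ put $Z^z=Z_\tau-\frac{z+1}2\pr{\alpha}{-}$. Then $Z^{-1}=Z_\tau$ and $Z^z(\alpha)=z$. For $z\in[-1,1]$, the Gram matrix of the vectors representing the real and imaginary parts of $Z^z$ is that of $Z_\tau$ plus $\mathrm{diag}(\frac{1-z^2}2,0)$. So it is positive definite, and $\ker Z^z$ is negative definite. By \eqref{irrational} we can find $0<\epsilon<1$ such that for all $z$ in the rectangle $\Pi=[-1,1]+i[0,\epsilon]$, the kernel of $Z^z$ is negative definite and
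\[
u^2\geq-2,\quad u\notin\ZZ\alpha,\quad |Z^z(u)|\leq2\quad\Longrightarrow\quad|\im Z^z(u)|>\epsilon .
\]
Then the simply connected set $\Pi\setminus\{0\}$ maps to $\Omega$. It lifts to a family $\tau^z$ with $\tau^{-1}=\tau$. No vector with $u^2\geq-2$ has $Z^z(u)\in(0,1)z$, so $A$ is stable throughout the family. Put $\tau'=\tau^1$. Here $A$ has phase $0$.

For both $\tau$ and $\tau'$, the stable objects of integer phase are the shifts of $A$. Given $E$, define integers $x_q,y_q\geq0$ and vectors $u_q$ as follows.
\begin{itemize}
\item The $\tau$-factor of $E$ of phase $1-q$ is $A^{x_q}[-q]$.
\item The $\tau'$-factor of $E$ of phase $-q$ is $A^{y_q}[-q]$.
\item The Mukai vectors of the $\tau$-factors with phase in $(-q,1-q]$ add up to $(-1)^qu_q$.
\end{itemize}

\begin{proposition}\label{output}
If $E$ is generic, then for every $q\in\ZZ$,
\begin{equation}\label{ext formula}
\ext^{q+1}(A,E)=\pr{\alpha}{u_q}+\max(x_{q+1},y_q)+\max(x_q,y_{q-1}).
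\end{equation}
\end{proposition}

\begin{proof}
Let $\tau_1=\tau^{-1+i\delta}$ and $\tau_2=\tau^{1+i\delta}$ with $0<\delta\ll1$. They are joined by a path on which $\im Z$ is constant, so they have the same heart $\mathcal A=\cP(0,1]$. We recall why. Let $\cP,\cP'$ be two slicings on the path at distance less than $\frac18$, and let $F\in\cP(\leq1)$. Take the triangle $F'\to F\to F''$ with $F'\in\cP'(>1)$ and $F''\in\cP'(\leq1)$. If $F'\neq0$, then $F'\in\cP'(1,\frac98)$ gives $\im Z(F')<0$. But $F'$ is an extension of $F$ by $F''[-1]$, so $F'\in\cP(\frac78,1]$ and $\im Z(F')\geq0$. Hence $F'=0$, and by symmetry $\cP(\leq1)=\cP'(\leq1)$.

Let $E^q$ be the $q$-th cohomology object of $E$ with respect to $\mathcal A$. By continuity of phases, $v(E^q)=u_q$. Moreover, the $\tau_1$-filtration of $E^q$ consists of $A^{x_q}$ followed by factors of smaller phase than $A$. Its $\tau_2$-filtration consists of factors of larger phase than $A$ followed by $A^{y_q}$. By \eqref{RR} and Serre duality,
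\[
\hom(A,E^q)=x_q,\qquad\ext^1(A,E^q)=\pr{\alpha}{u_q}+x_q+y_q,\qquad\ext^2(A,E^q)=y_q.
\]
The only differentials of the spectral sequence $\Ext^p(A,E^q)\Rightarrow\Ext^{p+q}(A,E)$ are the maps
\[
d_q:\Hom(A,E^q)\longrightarrow\Ext^2(A,E^{q-1}).
\]
Formula \eqref{ext formula} follows if each $d_q$ has maximal rank.

Let $E'\to E$ be the part of the $\tau_1$-filtration with phases at least that of $A[-q]$. Let $E'\to B$ be the part of the $\tau_2$-filtration of $E'$ with phases at most that of $A[1-q]$. The cohomology objects of $B$ are $A^{y_{q-1}}$ in degree $q-1$ and $A^{x_q}$ in degree $q$. So $B$ is determined by a matrix with entries in $\Ext^2(A,A)=\CC$. The maps $E\leftarrow E'\to B$ induce isomorphisms on the source and target of $d_q$, so this matrix is $d_q$ up to sign. By Lemma \ref{generic}(2), $B$ is generic. If $d_q$ were neither injective nor surjective, $B$ would have the direct summand $A[-q]\oplus A[1-q]$. As $\Ext^1(A[1-q],A[-q])\neq0$, this contradicts Lemma \ref{generic}(3).
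\end{proof}

\begin{algorithm}[Cohomology]\label{cohomology}
Let $E$ and $A$ be as in Theorem \ref{complexes}.
\begin{enumerate}
\item Normalize $\tau$ as above, and find $\epsilon$.
\item Compute the $\tau$-type of $E$ by Algorithm \ref{global}.
\item Extend the path by the two edges from $Z^{-1}$ to $Z^{i\epsilon}$ to $Z^1$. Compute the $\tau'$-type of $E$ by Algorithm \ref{global}.
\item Read off $x_q,y_q,u_q$, and output \eqref{ext formula}.
\end{enumerate}
For a Gieseker stable sheaf $E$ of positive dimension, choose $k\geq1$ such that $E(kH)$ has positive degree. Apply these steps to $E(kH)$ and $A=\cO_X(kH)$, with $\sigma=\tau=\sigma(y)$, where $y$ satisfies Lemma \ref{large volume} for both sheaves.
\end{algorithm}

Proposition \ref{output} proves Theorem \ref{complexes}(2). By semicontinuity, the output is valid on a dense open subset of the moduli space. Since $H^i(E)=\Ext^i(\cO_X(kH),E(kH))$, and skyscraper sheaves are a trivial case, this proves Theorem \ref{main} apart from the time bound. The time bound is Proposition \ref{time}.

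\section{Generic Objects on a Wall}\label{section wall}

In this section and the next, we fix $(Z,\cP)\in\Stab^\dagger(X)$ and a phase $\phi$ such that $\cH=\{u\in\Lambda:Z(u)\in\RR e^{i\pi\phi}\}$ has rank two. Put $\cC=\cP(\phi)$. The words simple, length and Jordan-H\"older factor refer to $\cC$. A vector $u\in\cH_\RR$ is \emph{positive} if $Z(u)\in\RR_{>0}e^{i\pi\phi}$.

Choose a linear form $\theta$ on $\cH_\RR$ that does not vanish on $\cH_\RR\cap\ker Z$, and put $\mu(u)=\theta(u)/|Z(u)|$ for positive $u$. The slopes $\mu$ and $-\mu$ give the two orders of the positive rays, which are those induced by the two sides of the wall. The \emph{$\mu$-type} of $E\in\cC$ is the list of Mukai vectors of its Harder-Narasimhan factors for $\mu$.

\subsection{Rank 2 Lattice}

By \eqref{RR}, non-isomorphic simple objects have non-negative Mukai pairing. A simple object is either spherical, or non-rigid with $v^2\geq0$. We call the Mukai vector $p$ of a simple spherical object $P$ a \emph{simple root}. It determines $P$.

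\begin{lemma}\label{simple}
\begin{enumerate}
\item A positive root $p$ is simple if and only if there is no positive root $u$ with $|Z(u)|<|Z(p)|$ and $\pr up<0$.
\item Let $l,l'$ be the Mukai vectors of two non-rigid simple objects. Then $\pr l{l'}\geq2$, unless $l$ and $l'$ are isotropic and proportional.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F$ be simple and let $u$ be a positive root with $|Z(u)|<|Z(F)|$. By Theorem \ref{BM}(1), some object of $\cC$ has Mukai vector $u$. None of its factors is $F$, so $\pr u{v(F)}\geq0$. This gives one direction of (1). Conversely, an object with Mukai vector $p$ has a factor whose vector $u$ satisfies $\pr up<0$. Distinct factors pair non-negatively, so $u$ is a root. If $p$ is not simple, then $|Z(u)|<|Z(p)|$.

For (2), take $\lambda>0$ with $Z(l)=\lambda Z(l')$. Then $(l-\lambda l')^2\leq0$, with equality only if $l=\lambda l'$. Hence $\pr l{l'}\geq\sqrt{l^2\,l'^2}$, with equality only for proportional vectors. It remains to exclude $\pr l{l'}=1$. In that case one of the vectors is isotropic, since $\Lambda$ is even. By Theorem \ref{BM}(2), so is the other. Then $u=l-l'$ is a root, which we may assume positive by symmetry. It satisfies $|Z(u)|<|Z(l)|$ and $\pr ul=-1$, contrary to the first paragraph.
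\end{proof}

Let $p$ be a simple root. The positive vectors $u$ with $\pr pu\geq0$ form a convex cone. It contains the vectors of all simple objects other than $P$, and it does not contain $p$. We call $p$ \emph{high} if $\mu(p)>\mu(u)$ on this cone, and \emph{low} otherwise. If $p$ is high, the $\mu$-filtration of $E$ consists of $P^{\hom(P,E)}$ followed by factors of smaller slope. If $p$ is low, it consists of factors of larger slope followed by $P^{\hom(E,P)}$. In particular there are at most two simple roots.

\subsection{Reflections}

\begin{lemma}\label{reflection}
Let $p$ be a simple root and $0\neq E\in\cC$.
\begin{enumerate}
\item Suppose $\Hom(P,E)=0$. Let $h=\hom(E,P)$ and $K=\ker(E\twoheadrightarrow P^h)$. Then $E'=\Phi_P^{-1}E$ lies in $\cC$, satisfies $\Hom(E',P)=0$, and fits into
\[
0\longrightarrow P^{\,h+\pr p{v(E)}}\longrightarrow E'\longrightarrow K\longrightarrow0.
\]
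\item If moreover $p$ is high and $E$ has $\mu$-type $(v_1,\dots,v_m)$, then $E'$ has $(-\mu)$-type $(\rf_pv_1,\dots,\rf_pv_m)$.
\end{enumerate}
The dual statements hold, with arrows reversed, $\Phi_P$ in place of $\Phi_P^{-1}$, and low in place of high.
\end{lemma}

\begin{proof}
By Serre duality $\Ext^2(E,P)=0$, and by \eqref{RR} we have $\ext^1(E,P)=h+\pr p{v(E)}$. The coevaluation $E\to P^h$ is surjective since $P$ is simple. So the triangle defining $E'$ gives the sequence. Also $\Hom(E',P)=\Hom(E,P[-1])=0$. This proves (1), and its dual is proved in the same way.

In (2), the Harder-Narasimhan factors $G_j$ of $E$ satisfy $\Hom(P,G_j)=0$. So the objects $\Phi_P^{-1}G_j$ lie in $\cC$ and filter $E'$. They have decreasing slopes for $-\mu$, because $\rf_p$ reverses the orientation of $\cH$. Now $p$ is low for $-\mu$, so the $(-\mu)$-factors of $\Phi_P^{-1}G_j$ have no maps to $P$. Their images under $\Phi_P$ filter $G_j$ with decreasing slopes for $\mu$. As $G_j$ is semistable, there is only one of them.
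\end{proof}

Note that the twist changes the length by $\pr p{v(E)}$ and does not change the non-rigid Jordan-H\"older factors.

\subsection{Minimal Objects}

\begin{lemma}\label{multiplicity}
Let $E\in\cC$ be generic, and let $L_1,\dots,L_n$ be its distinct non-rigid Jordan-H\"older factors, with Mukai vectors $l_i$. Then each $L_i$ occurs once, and $\ext^1(E,E)=\sum(l_i^2+2)$.
\end{lemma}

\begin{proof}
Lemma \ref{generic}(1) gives $\ext^1(E,E)\leq\sum(l_i^2+2)$. Choose a simple subobject of $E$, and let $G_1$ be the largest subobject all of whose factors are isomorphic to it. Then $\Hom(G_1,E/G_1)=0$. Continuing with $E/G_1$, we obtain pieces $G_j$ with $\sum\ext^1(G_j,G_j)\leq\ext^1(E,E)$ by Lemma \ref{Mukai}. If $G_j$ has $k\geq1$ factors $L_i$, then
\[
\ext^1(G_j,G_j)=k^2l_i^2+2\hom(G_j,G_j)\geq l_i^2+2>0.
\]
For $k>1$ the first inequality is strict, since $G_j\twoheadrightarrow L_i\hookrightarrow G_j$ is not a scalar. Comparing the two bounds proves the lemma.
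\end{proof}

We say that $L=L_1\oplus\dots\oplus L_n$ is a \emph{core} if the $L_i$ are distinct non-rigid simple objects, and either $n=1$ or all the $l_i$ are isotropic and proportional. Then $\Ext^1(L_i,L_j)=0$ for $i\neq j$. We write $\ell=v(L)$.

A vector $v\in\cH$ is \emph{minimal} if $\pr pv\geq0$ for every simple root $p$. It is of \emph{Hilbert-Chow type} if $v^2>0$ and $\pr vw=1$ for some isotropic $w\in\cH$.

\begin{proposition}\label{minimal}
Let $0\neq E\in\cC$ be generic with $v=v(E)$ minimal. Then the direct sum $L$ of its non-rigid Jordan-H\"older factors is a core.
\begin{enumerate}
\item If $v$ is not of Hilbert-Chow type, then $E=L$.
\item If $v$ is of Hilbert-Chow type, then $\cH$ has a unique positive root $s$. The Jordan-H\"older factors of $E$ are $L_1,\dots,L_n$ and one spherical object $S$ with Mukai vector $s$, and $\pr s\ell>0$.
\end{enumerate}
\end{proposition}

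\begin{proof}
Put $e_i=\pr{v-l_i}{l_i}\geq0$. By minimality, $v^2\geq\sum\pr v{l_i}=\sum(l_i^2+e_i)$. By \eqref{RR} and Lemma \ref{multiplicity}, $v^2+2\leq\sum(l_i^2+2)$. Hence
\[
e_1+\dots+e_n\leq2n-2.
\]
So $n\geq1$ and some $e_i\leq1$. By Lemma \ref{simple}(2), $L$ is a core.

Suppose $e_i=0$. Then there are no extensions between any $L_j$ and the other factors, so $E=L\oplus F$ with $\pr\ell{v(F)}=0$. All factors of $F$ are spherical. So $F$ is rigid by Lemma \ref{generic}, and $v(F)^2=\pr v{v(F)}\geq0$ by minimality. By \eqref{RR}, $F=0$. If $v^2>0$, then $E=L$ is simple, and $v$ is not of Hilbert-Chow type by Theorem \ref{BM}(2).

Suppose $e_i=1$. Then $n\geq2$, so all $l_j$ are isotropic and proportional. Hence $E$ has a spherical factor $S$, occurring once, whose vector $s$ satisfies $\pr s{l_i}=1$. The lattice spanned by $s$ and $l_i$ is the unimodular hyperbolic plane. So it equals $\cH$, and its only roots are $\pm s$. Thus $v=s+\ell$, with $\pr v{l_i}=1$ and $v^2\geq2n-2>0$.
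\end{proof}

The model for case (2) is the ideal sheaf of a set $Y$ of $n\geq 2$ very general points, with $S=\cO_X$ and $L=\cO_Y[-1]$.

\section{Local Reduction}\label{section local}

In this section we compute the $(-\mu)$-type of a generic object of $\cC$ from its $\mu$-type.

\subsection{Exhaustive Filtrations and Words}

Let $E\in\cC$ be generic. Suppose that the direct sum $L$ of its non-rigid Jordan-H\"older factors is zero or a core. A \emph{letter} is a simple spherical object or the core $L$. We use the same name for its Mukai vector. The following definition adapts \cite[Definition 5.1]{Liu22}.

\begin{definition}
A filtration $0=E_0\subset\dots\subset E_N=E$ is \emph{exhaustive} if for each $k$ there is a letter $P_k$ with $E_k/E_{k-1}\cong P_k^{n_k}$ and $\Hom(P_k,E/E_k)=0$. The formal expression $p_1^{n_1}\cdots p_N^{n_N}$, with $p_k=v(P_k)$, is then a \emph{word} of $E$. Dually, it is a \emph{coword} of $E$ if there is a filtration $E=F_0\supset\dots\supset F_N=0$ with $F_{k-1}/F_k\cong P_k^{n_k}$ and $\Hom(F_k,P_k)=0$. Terms with exponent zero are omitted.
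\end{definition}

When we say that $E$ has a word or a coword, the assumption on $L$ is included. By Lemma \ref{multiplicity}, the letter $\ell$ occurs at most once, with exponent one.

Let $\w=p_1^{n_1}\cdots p_N^{n_N}$ and let $p$ be a letter. Define $h_N=0$ and, for $k=N,\dots,1$,
\begin{equation}\label{recursion}
h_{k-1}=\begin{cases}
\max\Big(h_k,\ n_k-\sum_{j>k}n_j\pr p{p_j}\Big)&\text{if }p_k=p,\\
h_k&\text{if }p_k\neq p.
\end{cases}
\end{equation}
Put $h_p(\w)=h_0$. Let $\cut_p(\w)$ be obtained from $\w$ by replacing each $n_k$ by $n_k-h_{k-1}+h_k$.

\begin{theorem}[Cutting formula]\label{formula}
Let $\w$ be a word of a generic object $E$, let $P$ be a letter, and let $h=h_p(\w)$. Then $\hom(E,P')=h$ for each simple summand $P'$ of $P$. The kernel $K$ of $E\twoheadrightarrow P^h$ is generic, satisfies $\Hom(K,P)=0$, and has the word $\cut_p(\w)$.

Dually, if $\w$ is a coword of $E$, then $\hom(P',E)=h$. The quotient $E/P^h$ is generic, admits no non-zero map from $P$, and has the coword $\cut_p(\w)$.
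\end{theorem}

\begin{proof}
We prove the first statement; the second follows by reversing arrows. Put $Q_k=E/E_k$. These objects are generic, by Lemma \ref{generic}(2) applied successively to
\begin{equation}\label{layer}
0\longrightarrow P_k^{n_k}\longrightarrow Q_{k-1}\longrightarrow Q_k\longrightarrow0.
\end{equation}
We show $\hom(Q_k,P')=h_k$ by descending induction on $k$. If $P_k\neq P$, then $\Hom(Q_{k-1},P')=\Hom(Q_k,P')$.

Suppose $P_k=P$ is spherical. Then \eqref{layer} gives an exact sequence
\[
0\to\Hom(Q_k,P)\to\Hom(Q_{k-1},P)\to\CC^{n_k}\xrightarrow{\ \delta\ }\Ext^1(Q_k,P)\to\Ext^1(Q_{k-1},P)\to0.
\]
If $\delta$ is not injective, then $P$ is a direct summand of $Q_{k-1}$. In that case $\Ext^1(Q_{k-1},P)=0$ by Lemma \ref{generic}(3), and $\delta$ is surjective. So $\delta$ always has maximal rank. Since $\Hom(P,Q_k)=0$, \eqref{RR} gives $\ext^1(Q_k,P)=h_k+\pr p{v(Q_k)}$. Therefore
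\[
\hom(Q_{k-1},P)=h_k+\max\big(0,\ n_k-h_k-\pr p{v(Q_k)}\big)=h_{k-1}.
\]

Suppose $P_k=P=L$. Then $n_k=1$, $h_k=0$, and $Q_k$ has only spherical factors, so $\ext^1(Q_k,L_i)=\pr{l_i}{v(Q_k)}$. If $\pr\ell{v(Q_k)}=0$, then \eqref{layer} splits, and $\hom(Q_{k-1},L_i)=1$ for all $i$. Otherwise $\pr{l_i}{v(Q_k)}>0$ for all $i$. A non-zero map $Q_{k-1}\to L_i$ would then give $Q_{k-1}=L_i\oplus Q'$ with $\ext^1(Q',L_i)=\pr{l_i}{v(Q_k)}>0$, contrary to Lemma \ref{generic}(3). Both cases agree with \eqref{recursion}.

Let $K_k=\ker(Q_k\twoheadrightarrow P^{h_k})$. The sequence $P_k^{n_k}\to P^{h_{k-1}}\to P^{h_k}\to0$ is exact, by left exactness of $\Hom(-,P')$. By the Snake Lemma we get
\[
0\longrightarrow P_k^{\,n_k-h_{k-1}+h_k}\longrightarrow K_{k-1}\longrightarrow K_k\longrightarrow0.
\]
As $K_k\subset Q_k$, we have $\Hom(P_k,K_k)=0$. So $\cut_p(\w)$ is a word of $K=K_0$. We have $\Hom(K,P)=0$, by rigidity if $P$ is spherical and by Lemma \ref{multiplicity} if $P=L$. Hence $K$ is generic by Lemma \ref{generic}(2).
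\end{proof}

All factors of a rigid object are spherical by Lemma \ref{multiplicity}, so solving the recursion \eqref{recursion} gives Theorem \ref{formula intro}. The rank of $\cH$ played no part in this argument.

For a simple root $p$, and $v=\sum n_kp_k$, define
\[
\tw_p(\w)=p^{\,h_p(\w)+\pr pv}\cut_p(\w).
\]

\begin{corollary}\label{convert}
Let $E\in\cC$ be generic.
\begin{enumerate}
\item A coword of $E$ can be computed from a word of $E$, and conversely.
\item Let $p$ be a simple root. If $\Hom(P,E)=0$ and $\w$ is a word of $E$, then $\tw_p(\w)$ is a word of $\Phi_P^{-1}E$. If $\Hom(E,P)=0$ and $\w$ is a coword of $E$, then $\tw_p(\w)$ is a coword of $\Phi_PE$.
\end{enumerate}
\end{corollary}

\begin{proof}
A non-zero object with word $\w$ has a simple quotient, so $h=h_p(\w)>0$ for some letter $p$ of $\w$. Write down $p^h$ and repeat with $\cut_p(\w)$. By Theorem \ref{formula}, the result is a coword. The converse is dual. Part (2) follows from Theorem \ref{formula} and the sequence in Lemma \ref{reflection}(1), since $\Hom(P,K)=0$ there.
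\end{proof}

\subsection{Relation to the Harder-Narasimhan Filtration}

The next two algorithms are recursive. Each uses the first rule that applies, and returns the empty output on the empty input. We pass freely between words and cowords by Corollary \ref{convert}(1). Throughout, $v$ is the Mukai vector of the current object and $p$ is a simple root. A root $p$ can trigger a rule only if $P$ is a Jordan-H\"older factor of that object. So only the simple roots with $|Z(p)|\leq|Z(v)|$ are needed, and Lemma \ref{simple}(1) finds them by a finite search.

\begin{algorithm}[From a type to a word]\label{encode}
The input is $\mu$ and a $\mu$-type $(v_1,\dots,v_m)$.
\begin{enumerate}
\item If $v_1=np$ with $p$ high, output the word $p^n\w$, where $\w$ is the word for $(v_2,\dots,v_m)$. If $v_m=np$ with $p$ low, output the coword $p^n\w$, where $\w$ is the coword for $(v_1,\dots,v_{m-1})$.
\item If $\pr pv<0$, run the algorithm on $-\mu$ and $(\rf_pv_1,\dots,\rf_pv_m)$. If $p$ is high for $\mu$, apply $\tw_p$ to the resulting coword and output this coword. If $p$ is low for $\mu$, do the same with the word.
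\item If $v$ is not of Hilbert-Chow type, output the word $\ell$, with $\ell=v$. Otherwise let $s$ be the positive root of $\cH$ and $\ell=v-s$. Output the word $\ell s$ if $s$ is high, and $s\ell$ if $s$ is low.
\end{enumerate}
\end{algorithm}

\begin{algorithm}[From a word to a type]\label{decode}
The input is $\mu$ and a word $\w$, with coword $\w'$.
\begin{enumerate}
\item If $p$ is high and $n=h_p(\w')>0$, output $np$ followed by the type for the coword $\cut_p(\w')$. If $p$ is low and $n=h_p(\w)>0$, output the type for the word $\cut_p(\w)$ followed by $np$.
\item If $\pr pv<0$, take the word $\tw_p(\w)$ if $p$ is high, and the coword $\tw_p(\w')$ if $p$ is low. Run the algorithm on it with $-\mu$, and apply $\rf_p$ to each entry of the result.
\item Output $(v)$.
\end{enumerate}
\end{algorithm}

\begin{proposition}\label{translation}
Let $E\in\cC$ be generic.
\begin{enumerate}
\item If the $\mu$-type of $E$ has at most one entry of non-negative square, then $E$ has a word, and Algorithm \ref{encode} computes one.
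\item If $E$ has a word, then Algorithm \ref{decode} computes the $\mu$-type of $E$ from it.
\end{enumerate}
In both cases, the number of entries of non-negative square is one if $\ell$ occurs in the word, and zero otherwise.
\end{proposition}

\begin{proof}
We use induction on the length of $E$. Rule (1) of either algorithm removes an extreme Harder-Narasimhan factor $P^n$, and the remaining object is generic. It is correct in Algorithm \ref{encode} by the definition of words and cowords, and in Algorithm \ref{decode} by Theorem \ref{formula}.

If rule (1) does not apply, then $\Hom(P,E)=0$ for high $p$ and $\Hom(E,P)=0$ for low $p$. Rule (2) passes to $E'=\Phi_P^{-1}E$ in the first case and to $E'=\Phi_PE$ in the second. The object $E'$ is generic by Lemma \ref{generic}(4). By Lemma \ref{reflection}, it is shorter than $E$, and its $(-\mu)$-type is the reflected $\mu$-type of $E$. Corollary \ref{convert}(2), applied to $E'$ for Algorithm \ref{encode} and to $E$ for Algorithm \ref{decode}, shows that the rule is correct.

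If neither rule applies, then $v$ is minimal, and we use Proposition \ref{minimal}. In its first case $E=L$, which is $\mu$-semistable and has the word $\ell$. So assume that $v=s+\ell$ is of Hilbert-Chow type. We take $s$ high, the other case being dual. Then $\mu(\ell)<\mu(v)$ and $\Hom(S,E)=0$.

For (1), every non-zero subquotient of $E$ other than $S$ has a Mukai vector of non-negative square, and $S$ is not a Harder-Narasimhan factor. So $E$ is $\mu$-semistable by the hypothesis on its type. In a Jordan-H\"older filtration, the factors above $S$ would form a quotient of slope $\mu(\ell)$. So there are none. Hence $E$ is an extension of $S$ by $L$ and has the word $\ell s$.

For (2), the word must be $\ell s$, because $\Hom(S,E)=0$. Since $\pr\ell s>0$, we have $h_\ell(\ell s)=0$, so no $L_i$ is a quotient of $E$. Hence every proper subobject lies in $L$, and $E$ is $\mu$-semistable.

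The last assertion holds in rule (3), where $v^2\geq0$. Rules (1) and (2) preserve it.
\end{proof}

\subsection{Local Reduction}

\begin{algorithm}[Local reduction]\label{local}
Given a $\mu$-type, compute a word by Algorithm \ref{encode}. Then apply Algorithm \ref{decode} to this word and $-\mu$.
\end{algorithm}

Words do not depend on the choice of slope. So Proposition \ref{translation} proves the following theorem, which completes the proof of Theorem \ref{complexes}.

\begin{theorem}\label{local theorem}
Let $E\in\cC$ be generic, and suppose that its $\mu$-type has at most one entry of non-negative square. Then Algorithm \ref{local} computes the $(-\mu)$-type of $E$. The two types have the same number of entries of non-negative square.
\end{theorem}

\section{Running Time}

In this section we prove the time bound in Theorem \ref{main}. The value of $R$ in Proposition \ref{finite}(3) is too large for this purpose, so we choose the path with more care.

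\begin{proposition}\label{time}
Fix $(X,H)$. For a suitable path and a suitable $R$, Algorithm \ref{cohomology} computes the cohomology of a general $E\in M_H(v)$ in time polynomial in $\|v\|$.
\end{proposition}

\begin{proof}
Below, $C$ denotes constants depending only on $(X,H)$, and polynomial means bounded by a polynomial in $\|v\|$. For $\zeta=b+it$ with $t\geq2$, consider the geometric stability condition with central charge $Z_\zeta=\pr{e^{\zeta H}}{-}$ \cite[Section 6]{Bri08}. By Lemma \ref{large volume} applied to $\cO_X(H)$, the object $A=\cO_X$ is stable at a fixed point $-1+it_1$. By the same lemma applied to $E(kH)$, the sheaf $E$ is stable at $-k+it_0$, for polynomial integers $k\geq1$ and $t_0\geq\max(k,t_1)$. Go from $-k+it_0$ horizontally to $-1+it_0$, and then vertically to $-1+it_1$. Along this curve $\int|d\zeta|/t\leq1+\log t_0$.

Let $0\neq u\in\Lambda$ with $u^2\geq-2$. Write $e^{-bH}u=(r,D,a)$, and put $d=H\cdot D$, $y=t^2H^2/2\geq4$ and $x=ry-a$. Then $Z_\zeta(u)=x+itd$. Let $D_\perp$ be the component of $D$ orthogonal to $H$. From $u^2=d^2/H^2+D_\perp^2-2r^2y+2rx$ we get
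\[
|D_\perp^2|+r^2y\leq2+d^2+x^2/y.
\]
If $r\neq0$, then $2\leq r^2y/2$. So in all cases $|r|t^2\leq C|Z_\zeta(u)|$, and
\[
\Big|\frac{\partial}{\partial\zeta}Z_\zeta(u)\Big|=|d-itrH^2|\leq\frac Ct|Z_\zeta(u)|.
\]
We also have $|Z_\zeta(u)|\geq1/C$. Indeed, this is clear if $r\neq0$. If $r=0$, then $d$ is an integer, and if also $d=0$, then $Z_\zeta(u)$ is a non-zero integer. These inequalities show that \eqref{support} holds along the curve with a polynomial $c$.

Approximate the curve in the $C^1$ norm by a polygonal path, closely enough that these estimates persist with doubled constants. An inverse polynomial accuracy suffices, so there are polynomially many edges. Append the paths of Section \ref{section cohomology}, which do not depend on $v$. By the proof of Lemma \ref{general path}, we can make the result general using vertices of polynomial height in a fixed number field. By Proposition \ref{finite}(3), the mass of $E$ is polynomial along it. So we may take $R$ polynomial.

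There are then polynomially many critical times, each algebraic of bounded degree and polynomial height. At each of them, the groups have total length at most $R$, and the relevant simple roots have norm at most $R$. For an object of length $n$, a cut takes $O(n)$ arithmetic operations and a conversion between a word and a coword takes $O(n^2)$. Each recursive call in Algorithms \ref{encode} and \ref{decode} lowers the length. So a local reduction takes $O(R^3)$ operations on polynomial integers.
\end{proof}

\section{Examples}

In this section $\Pic(X)=\ZZ H$ and $H^2=2$. Three independent vectors are never aligned, so the local reduction applies on every wall. As in \cite{Liu22}, we move down the line $\beta=\epsilon H$ with $0<\epsilon\ll1$. We write $t=(-1,0,-1)$ for the Mukai vector of $\cO_X[1]$. Once $\cO_X[1]$ has smaller phase than all other factors of $E$, its multiplicity is $\hom(E,\cO_X[1])=h^1(E)$.

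\begin{example}[A spherical bundle]
Let $v=(42687466,66760513H,104409245)$. The computation in \cite[Example 9.4]{Liu22} stops at a wall with simple roots $s=(5,2H,1)$ and $t$, where the simplified local reduction of that paper does not apply. Here $\pr st=6$, $t$ is high, and the last three factors have type
\[
\big(155m\,t,\ m(6s+35t),\ 35s+204t\big),\qquad m=139959.
\]
Algorithm \ref{encode} removes the first entry and applies $\rf_t$ and $\rf_s$. This gives $(mt,s+6t)$, with coword $t^{m+6}s$. Twisting back gives the cowords $s^{6m+35}t^{m+6}$ and $t^{35m+204}s^{6m+35}$. So the word is
\[
\w=t^{155m}s^{6m+35}t^{35m+204}.
\]
By \eqref{recursion}, $h_t(\w)=\max(35m+204,\,189m+198)$ and $\cut_t(\w)=t^{m+6}s^{6m+35}$. The type below the wall is $\big(m(6s+t),\ 35s+6t,\ (189m+198)t\big)$. Hence
\[
h^1(E)=26452449,\qquad h^0(E)=173549160.
\]
\end{example}

\begin{remark}
The type $(m(6s+35t),35s+204t)$ with $m=23115$ occurs on the same wall in \cite[Example 9.3]{Liu22}. Its word is $s^{6m+35}t^{35m+204}$, so $h^1=809229$. The value $809223$ printed there comes from a formula that assumes a non-zero $\Ext^1$ between the two factors. In this case that group vanishes.
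\end{remark}

\begin{example}[A non-rigid sheaf]
Let $v=(119,188H,297)$, so $v^2=2$. The finite search for walls shows that the type changes three times before $\cO_X[1]$ becomes the last factor. The first wall meets $\beta=0$ at $y=49/19$. There $p=(2,3H,5)$ is a simple root with $\pr pv=-61$, and the type becomes $(61p,u)$ with $u=(-3,5H,-8)$. On the second wall, $61p$ splits into $183(1,H,2)$ and $61t$.

On the third wall, $61t$ and $u$ have the same phase. The simple roots are $t$ and $s=(2,H,1)$, with $\pr st=3$, and $u=5s+13t$. The reflections $\rf_t,\rf_s,\rf_t$ take $u$ to the minimal vector $\ell=s+t$. Algorithm \ref{encode} gives
\[
\w=t^{61}\,\ell\,t\,s^4\,t^{11}.
\]
Then $h_t(\w)=72$ and $\cut_t(\w)=\ell\,t\,s^4$, and the new type is $(5s+2t,\,72t)$. So a general $E\in M_H(v)$ has $h^1(E)=72$ and $h^0(E)=488$.
\end{example}

\end{document}
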